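\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\wt}{\mathtt{wt}}
\newcommand{\bd}{\mathbf d}
\newcommand{\bw}{\mathbf w}
\newcommand{\bdim}{\mathbf{dim}}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\pagestyle{plain}
\title{The quiver Durfee identity by deleting a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Quiver Durfee Identity of R.~Rim\'anyi--A.~Weigandt--A.~Yong, for every dimension vector and every choice of permutations. Deleting one vertex from the last column of a lacing diagram changes its summand by an explicit factor, and these factors telescope. No partition bijection, $q$-series summation or representation theory is used. We also shorten the passage from this identity to M.~Reineke's identity for type $A$ quivers of any orientation.
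\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to derive the main theorem of \cite{RWY} directly from the definitions, by evaluating one finite double sum in two ways.

\subsection{Lacing diagrams and the Durfee statistic}

We use the notation of \cite{RWY}. Place finitely many vertices in columns $1,\ldots,n$, and choose a partial matching between each two consecutive columns. The resulting graph is a {\bf lacing diagram} in the sense of S.~Abeasis--A.~Del Fra \cite{ADF}. Its components are paths, called {\bf strands}. A strand running from column $i$ to column $j$ has {\bf type} $[i,j]$.

We consider diagrams up to permuting the vertices of each column. A {\bf class} $\eta$ of diagrams is thus the same thing as a list of nonnegative integers
\[m_{[i,j]}(\eta)=\#\{\text{strands of type $[i,j]$}\}\qquad(1\leq i\leq j\leq n).\]
Its {\bf dimension} $\bdim(\eta)=(\bd(1),\ldots,\bd(n))$ lists the sizes of the columns. Set
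\[s_i^k(\eta)=m_{[i,k-1]}(\eta)\quad(i<k),\qquad
t_i^k(\eta)=\sum_{\ell=k}^n m_{[i,\ell]}(\eta)\quad(i\leq k).\]
We omit $\eta$ when it is understood. The parameters with superscript $k$ depend only on the first $k$ columns of a diagram, and they satisfy
\begin{equation}\label{eqn:basic}
t_1^k+\cdots+t_k^k=\bd(k),\qquad s_i^k+t_i^k=t_i^{k-1}\quad(i<k).
\end{equation}

For each $k$ choose any $w^{(k)}\in\mathfrak S_k$ that fixes $k$, and write $\bw=(w^{(1)},\ldots,w^{(n)})$. The {\bf Durfee statistic} is
\begin{equation}\label{eqn:r}
r_{\bw}(\eta)=\sum_{k=2}^n\ \sum_{1\leq i<j\leq k}s^k_{w^{(k)}(i)}(\eta)\,t^k_{w^{(k)}(j)}(\eta).
\end{equation}
As usual,
\[(q)_k=(1-q)(1-q^2)\cdots(1-q^k)\qquad\text{and}\qquad \qbin{t+s}{s}=\frac{(q)_{t+s}}{(q)_t(q)_s}.\]

\begin{theorem}[Quiver Durfee Identity {\cite[Theorem~1.1]{RWY}}]\label{thm:main}
For every $\bd\in\mathbb Z_{\geq0}^n$ and every $\bw$ as above,
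\begin{equation}\label{eqn:main}
\prod_{k=1}^n\frac{1}{(q)_{\bd(k)}}
=\sum_{\bdim(\eta)=\bd}q^{r_{\bw}(\eta)}\prod_{k=1}^n\frac{1}{(q)_{t_k^k(\eta)}}
\prod_{i=1}^{k-1}\qbin{t_i^k(\eta)+s_i^k(\eta)}{s_i^k(\eta)}.
\end{equation}
\end{theorem}

Multiplying the left side by $1-q^{\bd(n)}$ has the effect of lowering $\bd(n)$ by one. In Section~\ref{sec:main} we check that the same is true of the right side, and the theorem follows by induction.

\begin{example}[Two columns]\label{exa:two}
Let $\bd=(a,b)$. A class is specified by its number $m$ of edges. After cancelling $1/(q)_a$, the theorem reads
\[\frac1{(q)_b}=\sum_{m=0}^{\min(a,b)}q^{(a-m)(b-m)}\qbin{a}{m}\frac{1}{(q)_{b-m}}.\]
For $a=b$ this is A.~L.~Cauchy's Durfee square identity.\qed
\end{example}

The only earlier proof of Theorem~\ref{thm:main} for arbitrary $\bw$ that we know of is the original one \cite[Section~2]{RWY}. It dissects a tuple of partitions along recursively defined Durfee rectangles. One induction shows that the resulting parameters come from a lacing diagram, and a second shows that dissection is inverse to gluing. The generating series for partitions with bounded parts, and for partitions in a rectangle, then give (\ref{eqn:main}). Our proof needs none of these steps.

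Special cases have other proofs. Example~\ref{exa:two} is the coefficient form of the pentagon identity; R.~Rim\'anyi \cite{Rim26} gives a recent account, including a derivation from the $q$-binomial theorem. When $\bw$ comes from a quiver, the theorem is equivalent to M.~Reineke's identity, recalled below. That identity can be proved with stability conditions \cite{Rei,Kel}, with equivariant cohomology \cite{Rim13}, or by counting points of orbits over finite fields (see, e.g., \cite{Mil}). To reach (\ref{eqn:main}) along these routes one needs the classification of the orbits and their codimensions. Moreover, for $n\geq2$, quivers account for only $2^{n-2}$ of the $1!\,2!\cdots(n-1)!$ choices of $\bw$. Related identities were obtained from the quantum dilogarithm by H.~Li--A.~Milas \cite{LM}.

Proving a summation by finding a recurrence is of course a standard method, and the telescoping sum we use is the one behind the Pascal rule for $q$-multinomial coefficients. Our contribution is Lemma~\ref{lemma:delete}, which applies it to all of (\ref{eqn:main}) at once.

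\begin{corollary}[{\cite[Corollary~1.4]{RWY}}]\label{cor:cancel}
\[\prod_{k=1}^n\frac{1}{(q)_{\bd(k)}}
=\sum_{\bdim(\eta)=\bd}q^{r_{\bw}(\eta)}\prod_{1\leq i\leq j\leq n}\frac{1}{(q)_{m_{[i,j]}(\eta)}}.\]
\end{corollary}
\begin{proof}
By (\ref{eqn:basic}), the factors with subscript $i$ in a summand of (\ref{eqn:main}) have product
\[\frac1{(q)_{t_i^i}}\prod_{k=i+1}^n\frac{(q)_{t_i^{k-1}}}{(q)_{t_i^k}(q)_{s_i^k}}
=\frac1{(q)_{t_i^n}}\prod_{k=i+1}^n\frac1{(q)_{s_i^k}}
=\prod_{j=i}^n\frac1{(q)_{m_{[i,j]}}}.\qedhere\]
\end{proof}

\subsection{Quiver representations}

Let $Q$ be an orientation of the path with vertices $1,\ldots,n$, drawn from left to right. Write $a_i$ for the arrow between $i$ and $i+1$, and $t(a)$ and $h(a)$ for the tail and head of an arrow $a$. The group $\prod_k{\sf GL}(\bd(k),\mathbb C)$ acts on the {\bf representation space}
\[{\sf Rep}_Q(\bd)=\bigoplus_a{\rm Hom}\bigl(\mathbb C^{\bd(t(a))},\mathbb C^{\bd(h(a))}\bigr)\]
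by $(g\cdot V)_a=g_{h(a)}V_a\,g_{t(a)}^{-1}$. A lacing diagram of dimension $\bd$ defines a point $V$ of this space. The vertices of column $k$ are the basis vectors of $\mathbb C^{\bd(k)}$, and $V_a$ sends a vertex of column $t(a)$ to its neighbor in column $h(a)$, or to zero if it has none. The orbit $\mathcal O_\eta$ of $V$ depends only on the class $\eta$. By P.~Gabriel's theorem every orbit arises from exactly one class; see \cite{Bri} for background.

\begin{corollary}[M.~Reineke's identity in type $A$]\label{cor:Reineke}
\[\prod_{k=1}^n\frac{1}{(q)_{\bd(k)}}
=\sum_{\bdim(\eta)=\bd}q^{\codim_{\mathbb C}\mathcal O_\eta}\prod_{1\leq i\leq j\leq n}\frac{1}{(q)_{m_{[i,j]}(\eta)}}.\]
\end{corollary}

Following \cite{RWY}, we obtain this from Corollary~\ref{cor:cancel} by choosing $\bw=\bw_Q$ as follows. In one-line notation, $w_Q^{(1)}=1$ and $w_Q^{(2)}=12$. To form $w_Q^{(k)}$ for $k\geq3$, take $w_Q^{(k-1)}$, reverse it if $a_{k-2}$ and $a_{k-1}$ have opposite directions, and then append $k$. Corollary~\ref{cor:Reineke} is then immediate from:

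\begin{theorem}[{\cite[Theorem~1.7]{RWY}}]\label{thm:codim}
$r_{\bw_Q}(\eta)=\codim_{\mathbb C}\mathcal O_\eta$.
\end{theorem}

Section~\ref{sec:codim} contains a short proof of this as well. It plays no part in the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\wt(\eta)$ be the summand of (\ref{eqn:main}) indexed by $\eta$, and let $F(\bd)$ be the whole sum. Abbreviate the parameters of the last column by
\[s_j=s^n_{w^{(n)}(j)}(\eta)\quad(j<n),\qquad t_j=t^n_{w^{(n)}(j)}(\eta)\quad(j\leq n).\]
For $1\leq j\leq n$ put
\[A_j(\eta)=q^{t_{j+1}+\cdots+t_n}(1-q^{t_j}),\qquad
B_j(\eta)=q^{s_1+\cdots+s_{j-1}}(1-q^{s_j}),\]
where the factor $1-q^{s_j}$ is omitted when $j=n$. Both sequences telescope:
\begin{equation}\label{eqn:telescope}
\sum_{j=1}^nA_j(\eta)=1-q^{t_1+\cdots+t_n},\qquad \sum_{j=1}^nB_j(\eta)=1.
\end{equation}

\begin{lemma}\label{lemma:delete}
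Suppose $\bd(n)>0$, and let $\bd'$ be $\bd$ with its last entry lowered by one. Fix $j$. Deleting the last vertex of a strand of type $[w^{(n)}(j),n]$ defines a bijection $\eta\mapsto\eta'$ from the classes of dimension $\bd$ with $A_j\neq0$ to the classes of dimension $\bd'$ with $B_j\neq0$. It satisfies
\begin{equation}\label{eqn:balance}
A_j(\eta)\,\wt(\eta)=B_j(\eta')\,\wt(\eta').
\end{equation}
\end{lemma}
\begin{proof}
The deletion lowers $t_j$ by one, raises $s_j$ by one if $j<n$, and changes no other $s_i^k$ or $t_i^k$. It is possible exactly when $t_j>0$, that is, when $A_j\neq0$. Its inverse extends a strand of type $[w^{(n)}(j),n-1]$ if $j<n$, and adds an isolated vertex to column $n$ if $j=n$. This is possible exactly when $B_j\neq0$.

Below, $s_i$ and $t_i$ refer to $\eta$. The last column contributes $\sum_{i<l}s_it_l$ to (\ref{eqn:r}), so
\[r_{\bw}(\eta)+(t_{j+1}+\cdots+t_n)=r_{\bw}(\eta')+(s_1+\cdots+s_{j-1}).\]
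This matches the powers of $q$ in (\ref{eqn:balance}). Just one other factor of $\wt$ changes, and for it we have
\begin{align*}
(1-q^{t_j})\qbin{t_j+s_j}{s_j}&=(1-q^{s_j+1})\qbin{t_j+s_j}{s_j+1}&&\text{if $j<n$,}\\
(1-q^{t_n})\frac1{(q)_{t_n}}&=\frac1{(q)_{t_n-1}}&&\text{if $j=n$.}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\bd(n)>0$, then (\ref{eqn:telescope}) and Lemma~\ref{lemma:delete} give
\[(1-q^{\bd(n)})F(\bd)=\sum_{j=1}^n\sum_{\eta}A_j(\eta)\,\wt(\eta)
=\sum_{j=1}^n\sum_{\eta'}B_j(\eta')\,\wt(\eta')=F(\bd'),\]
where $\eta$ and $\eta'$ run over all classes of dimensions $\bd$ and $\bd'$. An empty last column has every $t_j=0$, so it can be discarded without changing $\wt$. Therefore
\[F(\bd)=\frac{1}{(q)_{\bd(n)}}\,F(\bd(1),\ldots,\bd(n-1)),\]
where $F=1$ if no columns remain. Induction on $n$ finishes the proof.
\end{proof}

\begin{example}
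Take $\bd=(1,2,1)$ and $\bw=(1,12,123)$, as in \cite[Example~1.3]{RWY}. There are two classes of dimension $\bd'=(1,2,0)$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|c|}\hline
\text{strands of $\eta'$}&\wt(\eta')&B_1&B_2&B_3\\\hline
{[1,1],\ [2,2],\ [2,2]}&q^2/\bigl((q)_1(q)_2\bigr)&0&1-q^2&q^2\\\hline
{[1,2],\ [2,2]}&1/(q)_1^2&1-q&q-q^2&q^2\\\hline
\end{array}
\]
The five nonzero entries $B_j$ correspond to the five classes $\eta$ of dimension $\bd$. For each of them, (\ref{eqn:balance}) says that $(1-q)\wt(\eta)=B_j(\eta')\wt(\eta')$. The $B_j$ in each row add up to $1$, so $(1-q)F(\bd)=F(\bd')$.\qed
\end{example}

The original proof also yields a bijection on partitions. For readers who want one, we record a quick construction; nothing else here depends on it. It is the dissection of \cite{RWY} read along the boundary of each partition, where the corners of the Durfee rectangles become cuts at prescribed positions. Cutting paths or words is a classical way to prove convolutions of $q$-Vandermonde type; see, e.g., \cite{Sul,Guo}.

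\begin{proposition}[cf.~{\cite[Theorem~2.1]{RWY}}]
The tuples of partitions $(\lambda^{(1)},\ldots,\lambda^{(n)})$ in which $\lambda^{(k)}$ has parts at most $\bd(k)$ are in bijection with the pairs $(\eta,(\nu_i^k)_{1\leq i\leq k\leq n})$ such that $\bdim(\eta)=\bd$, the partition $\nu_i^k$ fits in an $s_i^k\times t_i^k$ rectangle for $i<k$, and $\nu_k^k$ has parts at most $t_k^k$. Under this bijection,
\[\sum_k|\lambda^{(k)}|=r_{\bw}(\eta)+\sum_{i\leq k}|\nu_i^k|.\]
\end{proposition}
\begin{proof}
Given a binary word, list for each $0$ the number of $1$'s to its right. This identifies words having $s$ zeros and $t$ ones with partitions in an $s\times t$ rectangle. It also identifies infinite words having $t$ ones with partitions whose parts are at most $t$. Let $u^k$ be the infinite word with $\bd(k)$ ones that encodes $\lambda^{(k)}$. For $k=1,\ldots,n$ in turn, cut it into blocks
\[u^k=u^k_{w^{(k)}(1)}\cdots u^k_{w^{(k)}(k)},\]
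where, for $i<k$, the length of $u_i^k$ is the number of ones in $u_i^{k-1}$. The last block $u_k^k$ is infinite.

Let $\eta$ have one strand of type $[i,k-1]$ for each zero of $u_i^k$ with $i<k$, and one of type $[i,n]$ for each $1$ in $u_i^n$. By descending induction on $k$, the block $u_i^k$ has $t_i^k(\eta)$ ones, so $\bdim(\eta)=\bd$. Let $\nu_i^k$ be the partition of $u_i^k$. Conversely, by (\ref{eqn:basic}), the blocks encoding any pair $(\eta,(\nu_i^k))$ have the prescribed lengths. Hence concatenation is the inverse map.

Finally, $|\lambda^{(k)}|$ counts the pairs consisting of a $0$ and a later $1$ in $u^k$. The pairs within a block number $\sum_i|\nu_i^k|$, and the others give the $k$th term of (\ref{eqn:r}).
\end{proof}

\section{Proof of Theorem~\ref{thm:codim}}\label{sec:codim}

As in \cite[Section~3]{RWY}, we compare the two sides one pair of strands at a time. The case-by-case induction there can be replaced by the following description of $\bw_Q$.

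\begin{claim}\label{claim:order}
Let $1\leq x<y\leq k\leq n$. Then $x$ precedes $y$ in $w_Q^{(k)}$ if and only if $a_{y-1}$ and $a_{k-1}$ have the same direction.
\end{claim}
\begin{proof}
Both statements hold for $k=y$. On passing from $k-1$ to $k$, each changes its truth value exactly when $a_{k-2}$ and $a_{k-1}$ have opposite directions.
\end{proof}

Let $I$ and $J$ be intervals in $[1,n]$. An arrow {\bf goes from $I$ to $J$} if its tail is in $I$ and its head is in $J$. If $I\cap J=\emptyset$, let $e(I,J)$ be the number of such arrows. If $I\cap J=[b,c]$ is nonempty, let $e(I,J)=1$ when $a_{b-1}$ and $a_c$ both exist and go from $I$ to $J$, and let $e(I,J)=0$ otherwise.

The next formula is equivalent to \cite[Proposition~3.3]{RWY}. We prove it by the standard tangent space computation that underlies Voigt's lemma (see \cite{Bri}).

\begin{proposition}\label{prop:tangent}
$\codim_{\mathbb C}\mathcal O_\eta=\sum_{I,J}e(I,J)\,m_Im_J$.
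\end{proposition}
\begin{proof}
Let $V$ be the point defined by a diagram in $\eta$. The tangent space to $\mathcal O_\eta$ at $V$ is the image of the derivative of the action,
\[\bigoplus_k{\rm End}(\mathbb C^{\bd(k)})\longrightarrow{\sf Rep}_Q(\bd),\qquad
(f_k)_k\longmapsto\bigl(f_{h(a)}V_a-V_af_{t(a)}\bigr)_a.\]
This map is a direct sum over ordered pairs of strands. For strands of types $I$ and $J$, the summand sends $f\in\mathbb C^{I\cap J}$, extended by zero, to the list of numbers $f_{h(a)}-f_{t(a)}$, one for each arrow $a$ from $I$ to $J$. It suffices to show that its cokernel has dimension $e(I,J)$.

This is clear if $I\cap J=\emptyset$. Otherwise let $I\cap J=[b,c]$. A vertex of $I\setminus J$ and a vertex of $J\setminus I$ lie on opposite sides of $[b,c]$, so every arrow from $I$ to $J$ meets $[b,c]$. Up to sign, the list therefore consists of the differences $f_{v+1}-f_v$ for $b\leq v<c$, together with $f_b$ if $a_{b-1}$ goes from $I$ to $J$, and $f_c$ if $a_c$ does. The differences and either one of $f_b,f_c$ form a basis of the linear forms on $\mathbb C^{[b,c]}$. So the cokernel has dimension one if both extra entries occur, and is zero otherwise.
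\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
If $I$ and $J$ have the same left endpoint or the same right endpoint, then $e(I,J)=0$. Hence Proposition~\ref{prop:tangent} expresses the codimension as the sum of $\varepsilon\, m_Im_J$, where $\varepsilon=e(I,J)+e(J,I)$, over the pairs
\[I=[x,k-1],\quad J=[y,\ell]\qquad\text{with $x\neq y$ and $k\leq\ell$.}\]
Expanding (\ref{eqn:r}) expresses $r_{\bw_Q}(\eta)$ as the sum of $m_Im_J$ over those of these pairs for which
\begin{equation}\label{eqn:precedes}
y\leq k\quad\text{and}\quad\text{$x$ precedes $y$ in $w_Q^{(k)}$.}
\end{equation}
We check that $\varepsilon=1$ when (\ref{eqn:precedes}) holds, and $\varepsilon=0$ when it fails.

\smallskip
\noindent Case 1: $y\geq k$. The intervals are disjoint, so $\varepsilon=1$ for $y=k$ and $\varepsilon=0$ for $y>k$. This agrees with (\ref{eqn:precedes}), since $w_Q^{(k)}$ ends in $k$.

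\smallskip
\noindent Case 2: $y<k$. Now $I\cap J=[b,k-1]$ with $b=\max(x,y)$. Since $k\in J\setminus I$, the arrow $a_{k-1}$ goes from $I$ to $J$ exactly when it points right, and from $J$ to $I$ exactly when it points left. If $x<y$, then $b-1\in I\setminus J$ and the same is true of $a_{b-1}$. So $\varepsilon$ is $1$ if these two arrows have the same direction, and $0$ otherwise. If $y<x$, then $b-1\in J\setminus I$, and the roles of the two directions are exchanged for $a_{b-1}$. So $\varepsilon$ is $1$ if the arrows have opposite directions, and $0$ otherwise. In both situations Claim~\ref{claim:order} shows that $\varepsilon=1$ exactly when $x$ precedes $y$.
\end{proof}

\end{document}
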